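\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\cS}{\mathcal{S}}

\title{Strong arc decompositions of $5$-arc-strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the arcs of every $5$-arc-strong digraph can be partitioned into two strongly connected spanning subdigraphs. Bang-Jensen and Yeo conjectured that some constant arc-connectivity suffices, and Bang-Jensen, Jian, Lu and Wang recently proved this with the constant $6$. Our result establishes the bound predicted by the latter authors' conjecture on packing branchings. The optimal constant, which is at least $3$, remains undetermined.
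\end{abstract}

\section{Introduction} \label{sec:intro}

Let $D=(V,A)$ be a finite digraph, where parallel arcs are allowed. It is \emph{strong} if every vertex can reach every other by a directed path, and \emph{$k$-arc-strong} if at least $k$ arcs leave every nonempty proper subset of $V$. A \emph{strong arc decomposition} is a partition $A=A_1\cup A_2$ in which $(V,A_1)$ and $(V,A_2)$ are both strong. We think of such a partition as a coloring of the arcs with red and blue.

How much arc-connectivity guarantees a strong arc decomposition? For undirected graphs, the theorem of Nash-Williams \cite{nashwilliams} and Tutte \cite{tutte} gives two edge-disjoint spanning trees in every $4$-edge-connected graph. For digraphs, the answer is equally classical if only one direction of reachability is required. An \emph{out-branching} (\emph{in-branching}) is a spanning tree directed away from (towards) its root, and Edmonds \cite{edmonds} proved that a $k$-arc-strong digraph has $k$ arc-disjoint out-branchings with any given root.

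Asking for both directions at once is much harder. A conjecture going back to Thomassen \cite{thomassen} asserts that some constant arc-connectivity forces an out-branching and an in-branching with no common arc. Bang-Jensen and Yeo \cite{bangjensen_yeo} conjectured that some constant even forces a strong arc decomposition, and proved this for semicomplete digraphs. See \cite{bangjensen_huang,bangjensen_wang} for locally semicomplete digraphs and split digraphs. Bang-Jensen, Jian, Lu and Wang recently confirmed both conjectures.

\begin{theorem} \label{thm:branchings}
\emph{(\cite[Theorem~1.3]{bjlw})} Every $(s+t+\max\{s,t\})$-arc-strong digraph contains $s$ out-branchings and $t$ in-branchings, with arbitrarily prescribed roots, that are pairwise arc-disjoint.
\end{theorem}

Let $K$ be the least integer such that every $K$-arc-strong digraph has a strong arc decomposition. An out-branching and an in-branching with a common root form a strong digraph, and so the case $s=t=2$ gives $K\le 6$. The same authors conjectured that arc-connectivity $s+t+1$ suffices in Theorem~\ref{thm:branchings} \cite[Conjecture~5.1]{bjlw}, which would give $K\le 5$. We prove this consequence unconditionally:

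\begin{theorem} \label{thm:main}
Every $5$-arc-strong digraph has a strong arc decomposition.
\end{theorem}

Theorem~\ref{thm:main} falls short of determining $K$, and it does not reach the bound $K\le 4$ that the authors of \cite{bjlw} believe to hold. The known lower bound is $K\ge 3$, witnessed by the following example from \cite{bangjensen_yeo}. The digraph on $\mathbb{Z}_4$ with arcs $i\to i+1$ and $i\to i+2$ is $2$-arc-strong. It has eight arcs, so a strong arc decomposition would consist of two Hamiltonian cycles. However, it has only one Hamiltonian cycle.

Our theorem also applies to the packing problem of Edmonds and Giles \cite{edmonds_giles}. A \emph{dicut} is the set of arcs leaving a nonempty proper vertex subset that no arc enters, and a \emph{dijoin} is a set of arcs meeting every dicut. Schrijver \cite{schrijver} showed that the next statement is false with $2$ in place of $5$.

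\begin{corollary} \label{coro:dijoin}
If a set $J$ of arcs contains at least $5$ arcs of every dicut of $D$, then $J$ can be partitioned into two dijoins.
\end{corollary}

\begin{proof}
Form $D'$ from $(V,J)$ by adding five reversed copies of every arc of $D$. Let $\varnothing\ne X\subsetneq V$. If an arc of $D$ enters $X$, then its five reversed copies leave $X$. Otherwise, the arcs of $D'$ leaving $X$ are exactly the arcs of $J$ in the dicut defined by $X$. Thus $D'$ is $5$-arc-strong, and any strong arc decomposition of $D'$ restricts to the desired partition of $J$.
\end{proof}

Throughout the paper, paths are directed, and $X$ denotes a nonempty subset of $V$. We say that $X$ \emph{misses} $W$ if $X\cap W=\varnothing$, and \emph{meets} $W$ otherwise. For a digraph $H$ on $V$, write $d_H^+(X)$ and $d_H^-(X)$ for the numbers of arcs leaving and entering $X$. For $\varnothing\ne W\subseteq V$ and $y\in V$, define
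\[
\mu_W(X)\eqdef\begin{cases}1&\text{if $X$ misses $W$},\\0&\text{otherwise},\end{cases}
\qquad
\delta_y(X)\eqdef\begin{cases}1&\text{if $y\in X$},\\0&\text{otherwise}.\end{cases}
\]
A \emph{weight} is a finite (possibly empty) sum of functions of the form $\mu_W$. An inequality between functions is meant to hold for every nonempty $X\subseteq V$.

\paragraph{Proof strategy.} We color the arcs one path at a time. The paths are supplied by a lemma from \cite{bjlw}, which is the only external result needed for Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:path}
\emph{(\cite[Lemma~3.5]{bjlw})} Let $H$ be a digraph on $V$, let $y\in V$ and $\varnothing\ne W\subseteq V$, and let $h,g$ be weights. Assume that
\begin{enumerate}[label=\emph{(P\arabic*)}, ref=(P\arabic*)]
\item\label{P:in} $d_H^-(X)\ge h(X)+\mu_W(X)-\delta_y(X)$ whenever $h(X)>0$, and
\item\label{P:out} $d_H^+\ge g+\mu_W$.
\end{enumerate}
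Then $H$ has a path from $y$ to some $z\in W$ such that deleting its arcs leaves a digraph $H'$ with
\[
d_{H'}^-\ge h-\delta_z \qquad\text{and}\qquad d_{H'}^+\ge g.
\]
\end{lemma}

This is the case $U=V$ of the cited lemma, which is stated for directed multigraphs and for nonnegative, integer-valued, non-increasing, intersecting supermodular functions $h,g$. Every weight has these properties and vanishes on $V$.

Informally, Lemma~\ref{lem:path} tolerates a shortage of one arc at $y$ and hands it over to $z$. We illustrate its use on the simplest case of Theorem~\ref{thm:branchings}.

\begin{theorem} \label{thm:pair}
\emph{(\cite{bjlw})} For every vertex $r$ of a $3$-arc-strong digraph, there exist an out-branching and an in-branching rooted at $r$ with no common arc.
\end{theorem}

\begin{proof}
Consider a partial red-blue coloring together with sets $O,I\ni r$, such that $r$ has a red path to every vertex of $O$ and every vertex of $I$ has a blue path to $r$. Let $H$ consist of the uncolored arcs, and put $p\eqdef\mu_I\cdot(2+\mu_O)$ and $q\eqdef\mu_O\cdot(2+\mu_I)$. We require that either
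\begin{enumerate}[label=(\alph*)]
\item $d_H^+\ge p-\delta_y$ and $d_H^-\ge q$ for some $y\in O$, or
\item $d_H^+\ge p$ and $d_H^-\ge q-\delta_y$ for some $y\in I$.
\end{enumerate}
The empty coloring with $O=I=\{r\}$ qualifies. Maximize $|O|+|I|$, and suppose $O\cap I\ne V$. If $y\in O\cap I$, then the term $\delta_y$ is not needed. So, after reversing all arcs and swapping the colors if necessary, the two inequalities in (a) hold for some $y\notin I$. Apply Lemma~\ref{lem:path} with $W=I$, $h=2\mu_O$ and $g=0$. Color the resulting path blue and add its vertices to $I$. On sets meeting the path, $p$ becomes $0$ and $q$ becomes $h$. All other sets are unaffected. Hence (b) holds at $z$, contradicting maximality.
\end{proof}

For Theorem~\ref{thm:main} we must grow four sets $O_1,I_1,O_2,I_2$, one for each color and each direction. The accounting in \cite{bjlw} reserves six out-arcs at an untouched vertex: two for each of $I_1,I_2$, and one for each of $O_1,O_2$. We save one arc by growing the two colors in opposite orders, so that $I_1\subseteq O_1$ while $O_2\subseteq I_2$. The arc reserved for $O_2$ can then double as the second arc for $I_2$.

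This saving causes two difficulties. The resulting demands are not supermodular, and a single shortage may call for both a red path and a blue path. We handle the first by working inside the set of vertices reachable from the start of the path. For the second, we confine the red path to a set with only one outgoing arc and start the blue path where the red one ends, so that only one shortage survives.

Section~\ref{sec:staggered} introduces the partial colorings that we work with, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Staggered colorings} \label{sec:staggered}

Fix a digraph $D=(V,A)$ and a vertex $r\in V$. A \emph{staggered coloring} $\cS$ consists of disjoint sets $A_1,A_2\subseteq A$ (the red arcs and the blue arcs) and sets $O_1,I_1,O_2,I_2\subseteq V$ such that
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
\item\label{S:nest} $r\in I_1\subseteq O_1$ and $r\in O_2\subseteq I_2$, and
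\item\label{S:reach} for $i=1,2$, the digraph $(V,A_i)$ has a path from $r$ to every vertex of $O_i$, and a path from every vertex of $I_i$ to $r$.
\end{enumerate}
The \emph{size} of $\cS$ is $|O_1|+|I_1|+|O_2|+|I_2|$. Its \emph{core} is $I_1\cap O_2$, which by \ref{S:nest} is the intersection of all four sets. If the core is $V$, then both color classes are strong and spanning, and coloring the remaining arcs arbitrarily gives a strong arc decomposition.

Let $H\eqdef(V,A\setminus(A_1\cup A_2))$, and abbreviate $d_H^{\pm}$ to $d^{\pm}$. We associate with $\cS$ an \emph{out-demand} $p$ and an \emph{in-demand} $q$, given by
\begin{align*}
p(X)&\eqdef\begin{cases}
2+\mu_{O_1}(X)+\mu_{I_2}(X)+\mu_{O_2}(X)&\text{if $X$ misses $I_1$},\\
2\mu_{I_2}(X)&\text{if $X$ meets $I_1$},
\end{cases}\\
q(X)&\eqdef\begin{cases}
2+\mu_{I_2}(X)+\mu_{O_1}(X)+\mu_{I_1}(X)&\text{if $X$ misses $O_2$},\\
2\mu_{O_1}(X)&\text{if $X$ meets $O_2$}.
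\end{cases}
\end{align*}
Primed symbols will refer to a staggered coloring $\cS'$. The following properties are immediate from the definitions and \ref{S:nest}.

\begin{observation} \label{obs:demand}
Every staggered coloring satisfies the following.
\begin{enumerate}[label=\emph{(\roman*)}]
\item We have $\mu_{O_1}\le\mu_{I_1}$ and $\mu_{I_2}\le\mu_{O_2}$.
\item Both $p$ and $q$ are non-increasing in $X$, are at most $5$, and vanish on sets meeting the core.
\item If $X$ misses $I_2$, then $p(X)\ge 2$.
\end{enumerate}
\end{observation}

For $y\in V$, we say that $\cS$ is
\begin{itemize}
\item \emph{out-short at $y$} if $d^+\ge p-\delta_y$ and $d^-\ge q$;
\item \emph{in-short at $y$} if $d^+\ge p$ and $d^-\ge q-\delta_y$.
\end{itemize}
These conditions permit a shortage at $y$ but do not require one. We call $\cS$ \emph{feasible} if it is out-short or in-short at some vertex.

The \emph{mirror} of $\cS$ is the staggered coloring of the reverse of $D$ obtained by reversing every arc, swapping the two colors, and replacing $(O_1,I_1,O_2,I_2)$ with $(I_2,O_2,I_1,O_1)$.

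\begin{observation} \label{obs:mirror}
The mirror of $\cS$ has the same size and core as $\cS$. It is in-short at $y$ if and only if $\cS$ is out-short at $y$, and vice versa.
\end{observation}

\begin{proof}
Taking the mirror exchanges $d^+$ with $d^-$, and $p$ with $q$.
\end{proof}

We enlarge a staggered coloring in two ways. In both, $P$ is a path of $H$ starting at $y$.
\begin{itemize}
\item Suppose $y\in O_1\setminus I_1$ and $P$ ends in $I_1$. The \emph{red step} along $P$ colors $P$ red and adds $V(P)$ to both $O_1$ and $I_1$.
\item Suppose $y\notin I_2$ and $P$ ends in $I_2$. The \emph{blue step} along $P$ colors $P$ blue and adds $V(P)$ to $I_2$.
\end{itemize}

\begin{observation} \label{obs:step}
Either step produces a staggered coloring of larger size. If $X$ misses $V(P)$, then $\delta_y(X)=0$, and the step changes none of $d^+(X)$, $d^-(X)$, $p(X)$ and $q(X)$.
\end{observation}

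\begin{proof}
Both steps preserve \ref{S:nest}. In a red step, $P$ runs from $O_1$ to $I_1$, so its vertices acquire red paths both from $r$ and to $r$. In a blue step, they acquire blue paths to $r$. This gives \ref{S:reach}. The size grows because $y$ is added to $I_1$ or to $I_2$. The last assertion holds because $y\in V(P)$, every newly colored arc has both ends in $V(P)$, and only vertices of $P$ are added to the four sets.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We first find paths along which the two steps nearly preserve the demands. We then combine the steps to enlarge any feasible staggered coloring whose core is not $V$.

\subsection{Red steps and blue steps}

Let $\cS$ be a staggered coloring. We call $X$ a \emph{bottleneck} if $X$ misses $I_2$ and $d^+(X)=1$.

\begin{proposition} \label{prop:red}
Let $y\in O_1\setminus I_1$ and $u\in V$. Suppose $d^+\ge p-\delta_y$ and $d^-\ge q-\delta_y$, and every bottleneck contains $u$. Then there is a red step, along a path from $y$ to some $z\in I_1$, whose result $\cS'$ satisfies
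\begin{enumerate}[label=\emph{(R\arabic*)}, ref=(R\arabic*)]
\item\label{R:in} $d_{H'}^-\ge q'-\delta_z$;
\item\label{R:red} $d_{H'}^+(X)\ge p'(X)$ whenever $X$ misses $I_1'$;
\item\label{R:blue} $d_{H'}^+(X)\ge 2-\delta_u(X)$ whenever $X$ misses $I_2'=I_2$.
\end{enumerate}
Consequently, every $X$ with $d_{H'}^+(X)<p'(X)$ misses $I_2$ and contains $u$. In particular, if there is no bottleneck, then the choice $u=r$ makes $\cS'$ in-short at $z$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:path} with
\[
W\eqdef I_1,\qquad h\eqdef 2\mu_{O_2}+\mu_{I_2},\qquad g\eqdef\mu_{I_2}+\mu_{I_2\cup\{u\}}.
\]
If $h(X)>0$, then $X$ misses $O_2$, since $O_2\subseteq I_2$. Hence $q(X)\ge h(X)+\mu_{I_1}(X)$, and \ref{P:in} follows. We check \ref{P:out} in three cases.
\begin{itemize}
\item If $X$ misses $I_1$, then $d^+(X)\ge p(X)-1\ge 1+2\mu_{I_2}(X)\ge g(X)+1$ by Observation~\ref{obs:demand}(i).
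\item If $X$ meets $I_1$ and misses $I_2$, then $g(X)=2-\delta_u(X)$ and $d^+(X)\ge p(X)-1=1$. Should $d^+(X)=1$, the set $X$ is a bottleneck and so contains $u$. Thus $d^+(X)\ge g(X)$.
\item If $X$ meets both $I_1$ and $I_2$, then $g(X)+\mu_{I_1}(X)=0$.
\end{itemize}

Perform the red step along the path $P$ given by Lemma~\ref{lem:path}, and let $z$ be its last vertex. The inequality $d_{H'}^+\ge g$ gives \ref{R:blue}. A set missing $I_1'$ also misses $V(P)$, so \ref{R:red} follows from Observation~\ref{obs:step}. That observation also gives \ref{R:in} for sets missing $V(P)$. A set $X$ meeting $V(P)$ meets both $O_1'$ and $I_1'$, and hence $q'(X)=h(X)$. So \ref{R:in} holds for it as well.

Finally, suppose $d_{H'}^+(X)<p'(X)$. By \ref{R:red}, the set $X$ meets $I_1'$, and so $p'(X)=2\mu_{I_2}(X)$. Therefore $X$ misses $I_2$, and \ref{R:blue} forces $u\in X$. No such set exists when $u=r$, because $r\in I_2$.
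\end{proof}

A blue step enlarges neither $O_1$ nor $O_2$, so it must respect the in-demands of both colors. This is where the failure of supermodularity has to be dealt with.

\begin{proposition} \label{prop:blue}
Let $y\notin I_2$. Suppose that
\begin{enumerate}[label=\emph{(B\arabic*)}, ref=(B\arabic*)]
\item\label{B:in} $d^-\ge q-\delta_y$;
\item\label{B:red} $d^+(X)\ge p(X)$ whenever $X$ misses $I_1$;
\item\label{B:blue} $d^+(X)\ge 1$ whenever $X$ misses $I_2$.
\end{enumerate}
Then there is a blue step, along a path $P$ from $y$ to some $z\in I_2$, whose result $\cS'$ satisfies $d_{H'}^-\ge q'-\delta_z$, and $d_{H'}^+(X)\ge p'(X)$ whenever $X$ meets $V(P)$. In particular, if every $X$ with $d^+(X)<p(X)$ meets $V(P)$, then $\cS'$ is in-short at $z$.
\end{proposition}

\begin{proof}
Let $Z$ be the (possibly empty) set of vertices that cannot be reached from $y$ in $H$. We apply Lemma~\ref{lem:path} with
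\[
W\eqdef I_2,\qquad h\eqdef 2\mu_{O_2\cup Z}+\mu_{O_1\cup Z}+\mu_{I_1\cup Z},\qquad g\eqdef 2\mu_{I_1}+\mu_{O_1}+\mu_{I_1\cup O_2}.
\]
If $X$ misses $I_1$, then $g(X)+\mu_{I_2}(X)=p(X)$. If $X$ meets $I_1$, then $g(X)=0$. Thus \ref{P:out} follows from \ref{B:red} and \ref{B:blue}.

To check \ref{P:in}, suppose $h(X)>0$. Then $X$ misses $Z$, and there are three cases.
\begin{itemize}
\item If $X$ misses $O_2$, then $h(X)+\mu_{I_2}(X)=q(X)$, and \ref{B:in} applies.
\item If $X$ meets $O_2$ and misses $O_1$, then it meets $I_2$ and misses $I_1$. So $h(X)+\mu_{I_2}(X)=2=q(X)$, and \ref{B:in} applies again.
\item If $X$ meets both $O_2$ and $O_1$, then $h(X)+\mu_{I_2}(X)=1$. Since $X$ misses $Z$, it is reachable from $y$ in $H$. Hence either $y\in X$ or an arc of $H$ enters $X$, which gives $d^-(X)\ge 1-\delta_y(X)$.
\end{itemize}

Perform the blue step along the path $P$ given by Lemma~\ref{lem:path}, and let $z$ be its last vertex. For sets missing $V(P)$, the in-degree bound follows from \ref{B:in} and Observation~\ref{obs:step}. Now let $X$ meet $V(P)$. Then $\mu_{I_2'}(X)=0$, and so $p'(X)=g(X)\le d_{H'}^+(X)$.

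If $X$ misses $Z$, then $q'(X)\le h(X)$. Indeed, equality holds when $X$ misses $O_2$, and otherwise
\[
q'(X)=2\mu_{O_1}(X)\le\mu_{O_1}(X)+\mu_{I_1}(X)=h(X).
\]
Hence $d_{H'}^-(X)\ge q'(X)-\delta_z(X)$ in this case.

If $X$ meets $Z$, put $X_0\eqdef X\cap Z$. No arc of $H$ enters $Z$. So every arc of $H$ entering $X_0$ has its tail in $Z\setminus X$, and therefore enters $X$. None of these arcs lies on $P$, since $P$ avoids $Z$. As $y\notin X_0$, we deduce from \ref{B:in} and Observation~\ref{obs:demand}(ii) that
\[
d_{H'}^-(X)\ge d^-(X_0)\ge q(X_0)\ge q(X)\ge q'(X).
\]
This proves both bounds. The last assertion follows by applying Observation~\ref{obs:step} to the sets missing $V(P)$.
\end{proof}

\subsection{Finishing the proof}

Let $D$ be $5$-arc-strong, and fix $r\in V$. The staggered coloring with no colored arcs and $O_1=I_1=O_2=I_2=\{r\}$ is feasible, by Observation~\ref{obs:demand}(ii). Call a feasible staggered coloring of $D$ or of its reverse \emph{optimal} if it has the largest size among all of these. By Observation~\ref{obs:mirror}, the mirror of an optimal coloring is optimal. By Observation~\ref{obs:step}, no nonempty sequence of steps turns an optimal coloring into a feasible one.

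\begin{lemma} \label{lem:location}
If an optimal coloring is out-short at a vertex $y$ outside its core, then $y\in O_1\setminus I_1$.
\end{lemma}

\begin{proof}
First consider an optimal coloring that is in-short at $y$. Then $d^+\ge p$, and so every set missing $I_2$ has out-degree at least $2$ by Observation~\ref{obs:demand}(iii). If $y\notin I_2$, then Proposition~\ref{prop:blue} gives a larger feasible coloring. If $y\in O_1\setminus I_1$, then so does Proposition~\ref{prop:red}, since there is no bottleneck. Therefore $y\in I_2$ and $y\notin O_1\setminus I_1$.

Now let $\cS$ be optimal and out-short at a vertex $y$ outside its core. Applying the previous paragraph to the mirror of $\cS$, we obtain
\begin{equation} \label{eq:location}
y\in O_1\qquad\text{and}\qquad y\notin I_2\setminus O_2.
\end{equation}
Assume to the contrary that $y\in I_1$. Then $y\notin O_2$, because $y$ is outside the core, and hence $y\notin I_2$ by \eqref{eq:location}. We apply Proposition~\ref{prop:blue} at $y$. Condition \ref{B:in} holds since $d^-\ge q$. Condition \ref{B:red} holds since a set missing $I_1$ does not contain $y$. Condition \ref{B:blue} follows from Observation~\ref{obs:demand}(iii). Every $X$ with $d^+(X)<p(X)$ contains $y$, the first vertex of the resulting path. The blue step thus gives a larger feasible coloring, a contradiction.
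\end{proof}

Let $\cS$ be an optimal coloring. A digraph has a strong arc decomposition if and only if its reverse does, so it suffices to show that the core of $\cS$ is $V$. Suppose not. Passing to the mirror if necessary, we assume that $\cS$ is out-short at some vertex $y$. If $y$ lies in the core, then $p$ vanishes on all sets containing $y$. In that case $d^+\ge p$, and $\cS$ is out-short at every vertex. We may therefore choose $y$ outside the core, and Lemma~\ref{lem:location} gives $y\in O_1\setminus I_1$.

A bottleneck must exist, for otherwise Proposition~\ref{prop:red} gives a larger feasible coloring.

\smallskip

\textbf{Claim.} Some bottleneck $Y$ contains $y$ and is a subset of every bottleneck.

\emph{Proof of Claim.} By Observation~\ref{obs:demand}(iii), every $X$ missing $I_2$ has $d^+(X)\ge 2-\delta_y(X)$. In particular, every bottleneck contains $y$. If $X_1,X_2$ are bottlenecks, then $X_1\cap X_2$ and $X_1\cup X_2$ are nonempty and miss $I_2$, so each has out-degree at least $1$. Submodularity of the out-degree gives
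\[
d^+(X_1\cap X_2)+d^+(X_1\cup X_2)\le d^+(X_1)+d^+(X_2)=2.
\]
Hence $X_1\cap X_2$ is a bottleneck, and we can take $Y$ to be the intersection of all bottlenecks. $\blacksquare$

\smallskip

Let $a$ be the unique arc of $H$ leaving $Y$, and let $u\in Y$ be its tail. By the claim, every bottleneck contains $u$. We make two steps in succession.

Firstly, apply Proposition~\ref{prop:red} with these $y$ and $u$. This gives a red step along a path $P$ from $y$ to some $w\in I_1$. Denote its result by $\cS'$. Since $Y$ misses $I_2$, we have $d_{H'}^+(Y)\ge 1$ by \ref{R:blue}. So $a$ is still uncolored, which means that $P$ never leaves $Y$. In particular, $w\in Y$, and hence $w\notin I_2'$.

Secondly, apply Proposition~\ref{prop:blue} to $\cS'$ at the vertex $w$. Its hypotheses \ref{B:in}, \ref{B:red} and \ref{B:blue} follow from \ref{R:in}, \ref{R:red} and \ref{R:blue}, respectively. This gives a blue step along a path $Q$ of $H'$ from $w$ to some $z\in I_2$. Denote its result by $\cS''$. The path $Q$ starts inside $Y$ and ends outside $Y$. It must therefore use the arc $a$, and so $u\in V(Q)$.

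By Proposition~\ref{prop:red}, every $X$ with $d_{H'}^+(X)<p'(X)$ contains $u$, and thus meets $V(Q)$. The last assertion of Proposition~\ref{prop:blue} now shows that $\cS''$ is in-short at $z$. So $\cS''$ is feasible and larger than $\cS$, a contradiction.

\smallskip

Hence the core of $\cS$ is $V$, which proves Theorem~\ref{thm:main}.

\section{Concluding remarks}

Let $\lambda(k)$ be the least integer such that every $\lambda(k)$-arc-strong digraph has $k$ arc-disjoint strong spanning subdigraphs. The example in Section~\ref{sec:intro}, together with Theorems~\ref{thm:branchings} and~\ref{thm:main}, gives
\[
\lambda(2)=K\in\{3,4,5\}\qquad\text{and}\qquad\lambda(k)\le 3k.
\]
The question from \cite{bjlw} of whether $\lambda(k)\le 2k$ remains open for every $k\ge 2$. We also remark that our proof does not produce four arc-disjoint branchings, since a red step uses the same arcs for both $O_1$ and $I_1$. It therefore does not settle the case $s=t=2$ of \cite[Conjecture~5.1]{bjlw} itself.

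One resource is left unused. A path that enlarges only $O_1$ leaves red outgoing arcs at its inner vertices, and these arcs could later help those vertices to join $I_1$. Counting them towards the out-demand is a natural route to $K\le 4$. The obstacle is that blue paths must avoid these arcs, whereas the path in Lemma~\ref{lem:path} may use any arc that is counted.

\end{document}
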